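# The Liapunov Spectrum and the Fastest Possible Decay of Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the essential decorrelation rate of an arbitrary $C^1$ map, with an arbitrary non-atomic ergodic measure, in terms of the Liapunov exponents and the dimension of the measure. The bound contains two numerical constants, and neither can be lowered. Collet and Eckmann conjectured that, for $C^1$ observables, this rate never exceeds the smallest unstable Liapunov multiplier. We prove their inequality whenever the unstable multipliers coincide, and we show that it can fail when they do not. For hyperbolic attractors of surfaces we compute the rate exactly.

## 1. Introduction

This paper asks how fast the time-correlations of a smooth dynamical system can decay when its Liapunov exponents are given. Collet and Eckmann [8] made the question precise by introducing the *essential decorrelation radius* $\varrho_{\rm ess}$. It measures the decay which remains after finitely many linear conditions have been imposed on the observables. For observables in $C^1$ they conjectured
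$$\varrho_{\rm ess}\ \ge\ 1/\lambda_{\min},\tag{1.1}$$
where $\lambda_{\min}$ is the smallest Liapunov multiplier above 1. They proved this for piecewise affine Markov maps of the interval, sketched an argument for hyperbolic attractors, and left expanding maps of manifolds as a question.

We will see that (1.1) is false in general. Our main result is an inequality which replaces it. Consider any $C^1$ map and any ergodic measure of dimension $D>0$, with Liapunov exponents $\chi_i$. For observables of class $C^a$ and $C^b$,
$$-\log\varrho_{\rm ess}\ \le\ \inf_{t\ge0}\Big\{\,bt+\Big(\frac12+\frac{a+b}{D}\Big)\sum_i(\chi_i-t)_+\Big\}.\tag{1.2}$$
No hyperbolicity is assumed, and the measure may be singular.

We first study two families of examples (Sections 4 and 5). They violate (1.1), and they show that neither the constant $\frac12$ nor the coefficient of $(a+b)/D$ can be lowered. We prove (1.2) in Section 6. A second general bound, in Section 7, accounts for fluctuations of the expansion rate. It gives (1.1) for every non-atomic ergodic measure whose positive exponents are equal. On surfaces it also gives the exact radius for hyperbolic attractors, and a criterion for strict inequality which covers non-uniformly hyperbolic SRB measures (Section 8). Section 9 shows that allowing piecewise smooth observables does not rescue (1.1).

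Earlier lower bounds are of two kinds. Those of [9, 15] concern the essential spectrum of a transfer operator, and those of [20] concern interval maps with piecewise analytic or bounded variation observables. For volume-preserving systems, exponential mixing is known to force a positive exponent [11, Proposition 1.4], and [5] bounds the mixing rate of incompressible flows by the largest exponent. These last results correspond to the single value $t=\chi_1$ in (1.2), without the passage to finite codimension. Other sources are credited where they are used.

## 2. Setup

Throughout, $f$ is a $C^1$ map of a closed Riemannian manifold $\mathcal M$ of dimension $d$, and $\mu$ is an ergodic invariant probability measure. Its Liapunov exponents are $\chi_1\ge\dots\ge\chi_d\ge-\infty$, and its multipliers are $\lambda_i=e^{\chi_i}$. With $x_+=\max(x,0)$, we put
$$H(t)=\sum_{i=1}^d(\chi_i-t)_+,\qquad D=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.$$
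Balls are closed. Since $f$ is Lipschitz, the lower limit does not increase along orbits, so it is almost everywhere constant. This constant is the Hausdorff dimension of $\mu$.

For $a>0$ we denote by $\|\cdot\|_a$ the norm of the usual space $C^a$ of real functions. The $L^2$ Sobolev space of order $s$ is $W^s$. The correlation function is
$$S_n(F,G)=\int F\circ f^n\cdot G\,d\mu .$$
The letter $C$ stands for constants independent of $n$.

For $0<r\le1$ we use a standard smooth *partition of unity at scale $r$*. Its members $\phi_i\ge0$ have supports of diameter at most $r$. A set of diameter at most $r$ meets at most $L$ of these supports, and
$$\Big\|\sum_i c_i\phi_i\Big\|_a\le C_a\,r^{-a}\max_i|c_i|.\tag{2.1}$$
Here $L$ and $C_a$ do not depend on $r$.

## 3. Testing the Essential Decorrelation Radius

In this section we recall the definition from [8] and give a way of bounding the radius from below.

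**Definition 3.1.** *For Banach spaces $X,Y$ of observables, let*
$$\varrho_{\rm ess}(X,Y)=\inf_{M,M'}\ \limsup_{n\to\infty}\Big(\sup_{F\in M\setminus0,\ G\in M'\setminus0}\frac{|S_n(F,G)|}{\|F\|\,\|G\|}\Big)^{1/n},$$
*where $M\subset X$ and $M'\subset Y$ range over the subspaces of finite codimension. We write*
$$\gamma(a,b)=-\log\varrho_{\rm ess}(C^a,C^b).$$

Having zero mean is one linear condition, so no means need to be subtracted. If $f$ is a diffeomorphism, replacing it by $f^{-1}$ exchanges $a$ and $b$.

**Remark.** The radius is seen by individual observables. Let $M,M'$ be closed and of finite codimension, and let $\varrho<\varrho_{\rm ess}$. By bilinearity, the closed set of pairs with $|S_n|\le k\varrho^n$ for all $n$ has empty interior in $M\times M'$. Hence $\limsup|S_n(F,G)|^{1/n}\ge\varrho_{\rm ess}$ for a residual set of pairs.

The lower bounds of [8] come from eigenvectors. We use instead finite families of observables which depend on $n$.

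**Lemma 3.2.** *Let $\varrho>0$. Suppose that for every $m$ and all large $n$ there are functions $F_1,\dots,F_m$, $G_1,\dots,G_m$ with $\|F_p\|_a\le A_n$, $\|G_p\|_b\le B_n$, and*
$$S_n(F_p,G_p)\ge\sigma_n,\qquad |S_n(F_p,G_q)|\le\frac{\sigma_n}{2m}\quad(p\ne q),\tag{3.1}$$
*where $\liminf(\sigma_n/A_nB_n)^{1/n}\ge\varrho$. Then $\varrho_{\rm ess}(C^a,C^b)\ge\varrho$.*

**Proof.** Given $M$ and $M'$, take $m>\operatorname{codim}M+\operatorname{codim}M'$. There is a unit vector $c\in\mathbf R^m$ such that both $F=\sum c_pF_p\in M$ and $G=\sum c_pG_p\in M'$. Since $(\sum|c_p|)^2\le m$, we get $S_n(F,G)\ge\sigma_n/2$ and $\|F\|_a\|G\|_b\le mA_nB_n$. ∎

## 4. Linear Maps of the Torus

Our first examples can be solved exactly. The Fourier method is classical [16]. Algebraic norms were used for related minimization problems by Fannjiang and Wołowski [12] and by Feng and Iyer [14]; see [19] for analytic observables.

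Let $f$ be the map of $\mathbf T^d$ defined by a non-singular integer matrix $A$. Assume that its characteristic polynomial is irreducible over $\mathbf Q$ and that no eigenvalue is a root of unity. Let $\mu$ be Lebesgue measure.

**Proposition 4.1.** *For these maps $\gamma(a,b)$ equals*
$$\gamma_0(a,b)=\min_{t\in\mathbf R}\Big\{bt+\frac{a+b}{d}H(t)\Big\}.\tag{4.1}$$

**Proof.** Choose a basis of Galois conjugate eigenvectors $v_1,\dots,v_d$ of $A$ whose entries are algebraic integers. For $k\in\mathbf R^d$ put $k_i=k\cdot v_i$, and use the norm $|k|=\max|k_i|$. If $k\in\mathbf Z^d\setminus0$, the $k_i$ are the conjugates of a non-zero algebraic integer, so $\prod|k_i|\ge1$.

Composition with $f^n$ sends the frequency $k$ to $k'=(A^T)^nk$, and $|k_i'|=e^{n\chi_i}|k_i|$. Define $x$ and $t$ by $|k|=e^{nx}$ and $|k'|=e^{n(x+t)}$. Then
$$|k_i|\le e^{n(x-(\chi_i-t)_+)},\qquad i=1,\dots,d.\tag{4.2}$$
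Taking the product gives $x\ge H(t)/d$, and therefore $|k|^a|k'|^b\ge e^{n\gamma_0}$. For $F$ of zero mean, Parseval's identity and the Schwarz inequality yield
$$|S_n(F,G)|\le Ce^{-n\gamma_0(a,b)}\|F\|_{W^a}\|G\|_{W^b}.\tag{4.3}$$
Now $C^a\subset W^{\vartheta a}$ for $\vartheta<1$, and $\gamma_0$ is homogeneous in $(a,b)$. Thus $\gamma\ge\gamma_0$.

Conversely, let $t$ minimize (4.1) and put $x=H(t)/d$. The symmetric convex set defined by (4.2) has a volume independent of $n$. By Minkowski's theorem, a fixed multiple of it contains some $k\in\mathbf Z^d\setminus0$. Take $F_p(z)=\cos(2\pi p\,k\cdot z)$ and $G_p=F_p\circ f^n$. Then $S_n(F_p,G_q)=\frac12\delta_{pq}$, and Lemma 3.2 applies with $A_n=Ce^{nax}$ and $B_n=Ce^{nb(x+t)}$. ∎

**An Anosov map.** Take an automorphism of $\mathbf T^3$ with $\lambda_1>\lambda_2>1>\lambda_3$, for instance the companion matrix of $z^3-3z+1$. The minimum in (4.1) for $a=b=1$ is at $t=\chi_2$, so
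$$\gamma(1,1)=\tfrac13(2\chi_1+\chi_2)>\chi_2.\tag{4.4}$$
This contradicts (1.1).

**An expanding map.** For $A=\begin{pmatrix}3&1\\1&2\end{pmatrix}$ the multipliers are $(5\pm\sqrt5)/2$, and (4.1) gives $\varrho_{\rm ess}(C^1,C^1)=1/\lambda_1$. The essential spectral radius of the Perron–Frobenius operator on $C^1$ is $1/\lambda_2$, by [15]. So the two radii compared in Question 9.3 of [8] can differ, and the decay can be governed by the *largest* multiplier.

## 5. A Skew Product with Square Root Decay

The examples above are arithmetic. We now give examples which persist under perturbation. They use the transversality mechanism of Tsujii [22], see also [13]. A symbol computation like the one below appears in [10] for random diffeomorphisms.

On $\mathbf T\times\mathbf T^k$ consider
$$f(x,y)=(Nx,\ 2y+\tau(x)),$$
with $\tau:\mathbf T\to\mathbf R^k$ smooth. This map is expanding in a suitable metric. Lebesgue measure is invariant and ergodic, with multipliers $N,2,\dots,2$.

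**Proposition 5.1.** *For every $k\ge1$ and all large $N$ one can choose $\tau$ so that*
$$\varrho_{\rm ess}(C^1,C^1)\le C\sqrt{(\log N)/N},$$
*with $C$ independent of $N$. The bound also holds for every $C^\infty$ map sufficiently $C^1$-close to $f$, with its absolutely continuous invariant measure.*

**Proof.** Let $f$ first be any $C^\infty$ expanding map of a torus. Put $UF=F\circ f$ and
$$R=\sup_{z,\ \zeta\ne0}\ \sum_{f(z')=z}\frac1{|\det Df(z')|}\,\frac{|\zeta|^2}{|Df(z')^T\zeta|^2}.$$
Near the diagonal, the kernel of $U^*(1-\Delta)^{-1}U$ is a sum over pairs of inverse branches. Distinct branches give smooth terms, and the kernel is also smooth away from the diagonal. Equal branches give $(1-\Delta)^{-1}$ in new coordinates, divided by the Jacobian. The operator is therefore pseudodifferential of order $-2$, with principal symbol
$$\sum_{f(z')=z}|\det Df(z')|^{-1}\,|Df(z')^T\zeta|^{-2}\ \le\ R\,|\zeta|^{-2}.$$
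Gårding's inequality gives
$$\|UF\|^2_{W^{-1}}\le2R\|F\|^2_{W^{-1}}+C\|F\|^2_{W^{-2}}.$$
If sufficiently many low Fourier modes of $F$ vanish, the right side is at most $3R\|F\|_{W^{-1}}^2$. So the essential spectral radius of $U$ on $W^{-1}$ is at most $\sqrt{3R}$. The invariant density $h$ is smooth, and $|S_n(F,G)|\le\|U^nF\|_{W^{-1}}\|hG\|_{W^1}$. Restricting $F$ to the kernel of a spectral projection of finite rank, we obtain $\varrho_{\rm ess}(C^1,C^1)\le\sqrt{3R}$. As $R$ is continuous in the $C^1$ topology, it remains to find $\tau$ with $R\le C(\log N)/N$.

We need points $v_0,\dots,v_{N-1}$ in the unit ball of $\mathbf R^k$ such that every slab
$$\{v:\ |\xi+v\cdot\omega|\le1/N\},\qquad \xi\in\mathbf R,\quad|\omega|=1,$$
contains at most $\log N$ of them. Choose them independently and uniformly. A given slab of three times this width contains at least $\ell$ points with probability at most $C_k^\ell/\ell!$. For $\ell=\lceil\log N\rceil$ this decays faster than any power of $N$. A union bound over $1/N$-nets of the parameters $|\xi|\le2$ and $|\omega|=1$ gives the required points.

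The intervals $E_j=\frac jN+N^{-2}[j,j+\frac12]$, $0\le j<N$, are disjoint modulo $1/N$. The arcs between consecutive ones are shorter than $2/N$. Let $v$ be a smooth map of $\mathbf T$ into the unit ball which equals $v_j$ on the $j$-th arc. Put $w=v-\int v$ and define $\tau$ by $\tau'=Nw$. For any $x$, at most one of the points $x+j/N$ lies in $\bigcup E_i$, and at most two lie in each arc. Hence every slab contains at most $2\log N+1$ of the values $w(x+j/N)$.

Writing $\zeta=(\xi,\omega)$, we see that $R$ is the supremum of
$$\frac1N\sum_{j=0}^{N-1}\frac{\xi^2+|\omega|^2}{N^2\big(\xi+w(x+j/N)\cdot\omega\big)^2+4|\omega|^2}.$$
If $|\xi|\ge4|\omega|$, each term is at most $5/N^2$, because $|w|\le2$. Otherwise, normalize $|\omega|=1$ and group the terms by the integer part $l$ of $N(\xi+w\cdot\omega)$. The expression is then at most $CN^{-1}(2\log N+1)\sum_{l\in\mathbf Z}(1+l^2)^{-1}$. ∎

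**Remark.** For $k=2$, nearby maps have Jacobian at most $8N$, so $\lambda_{\min}\le2N^{1/3}$. Thus (1.1) fails on open sets of expanding maps, and by an arbitrarily large factor.

## 6. The General Inequality

We now return to an arbitrary $C^1$ map and an arbitrary ergodic measure.

**Theorem 6.1.** *If $D>0$, then for all $a,b>0$ and $t\ge0$,*
$$\gamma(a,b)\ \le\ bt+\Big(\frac12+\frac{a+b}D\Big)H(t).\tag{6.1}$$

The idea is to give $F$ random signs on small cells. If the image of a set meets only $K$ cells, cancellation reduces the average of $F$ over it by no more than a factor of order $K^{-1/2}$. This is Bakhvalov's argument [1] for the lower bound $K^{-1/2-a/d}$ on the error of Monte Carlo quadrature. The number $K$ is supplied by the next lemma, a variant of the covering estimates of Ruelle [17] and Thieullen [21]. We prove it in the Appendix.

**Lemma 6.2.** *Let $t\ge0$ and $\eta>0$. There are $r_0>0$ and, for all large $n$, Borel sets $Z_n$ with $\mu(Z_n)\ge\frac34$ and the following property. If $r\le r_0$ and $\operatorname{diam}E\le re^{-nt}$, then $f^n(E\cap Z_n)$ is covered by at most $e^{n(H(t)+\eta)}$ sets of diameter at most $r$.*

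**Proof of Theorem 6.1.** Fix $\eta>0$, $0<D'<D$ and an integer $m$. Write $H=H(t)$ and
$$K=e^{n(H+\eta)},\qquad r=e^{-n(H+2\eta)/D'},\qquad\delta=re^{-nt}.$$
Let $\{\phi_i\}$ and $\{\psi_j\}$ be partitions of unity at scales $r$ and $\delta$. Put
$$c_{ij}=S_n(\phi_i,\psi_j)\ge0,\qquad \mu_i=\sum_jc_{ij}=\int\phi_i\,d\mu .$$
We keep only the indices in $I=\{i:\mu_i\le r^{D'}\}$. Since $\sum_i\mu_i=1$,
$$V:=\sum_{i\in I}\mu_i^2\ \le\ r^{D'}=e^{-n\eta}/K.\tag{6.2}$$

Let $Y_n=\{y:\mu(B(y,r))\le r^{D'}\}$. By the definition of $D$, $\mu(Y_n)\to1$. If $\phi_i$ is non-zero at some point of $Y_n$, then $i\in I$. Let $I_j$ be the set of $i\in I$ for which $\operatorname{supp}\phi_i$ meets $f^n(Z_n\cap\operatorname{supp}\psi_j)$. On $Z_n\cap f^{-n}Y_n$ we then have $\sum_j\sum_{i\in I_j}(\phi_i\circ f^n)\,\psi_j=1$. Together with Lemma 6.2 this gives, for large $n$,
$$|I_j|\le LK,\qquad\sum_j\sum_{i\in I_j}c_{ij}\ge\tfrac12.\tag{6.3}$$

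Take independent uniform signs $\varepsilon_i^p$, for $i\in I$ and $1\le p\le m$, and define
$$F_p=\sum_{i\in I}\varepsilon_i^p\phi_i,\qquad G_p=\sum_j\operatorname{sign}\Big(\sum_{i\in I}\varepsilon_i^pc_{ij}\Big)\psi_j .$$
By (2.1), $\|F_p\|_a\le Cr^{-a}$ and $\|G_p\|_b\le C\delta^{-b}$. We show that the numbers $T_{pq}=S_n(F_p,G_q)$ satisfy (3.1) with high probability.

On the diagonal, $T_{pp}=\sum_j|\sum_{i\in I}\varepsilon^p_ic_{ij}|$. Khintchine's inequality, the Schwarz inequality and (6.3) give
$$\mathbf E\,T_{pp}\ \ge\ \frac1{\sqrt3}\sum_j\Big(\sum_{i\in I_j}c_{ij}^2\Big)^{1/2}\ \ge\ \frac1{2\sqrt{3LK}}=:2\sigma_n .$$
Changing the sign $\varepsilon_i^p$ changes $T_{pp}$ by at most $2\mu_i$. By the Efron–Stein inequality, the variance of $T_{pp}$ is therefore at most $V$.

For $p\ne q$, the function $G_q$ is independent of the signs $\varepsilon^p_i$, and $|G_q|\le1$. Hence
$$\mathbf E\,T_{pq}^2=\mathbf E\sum_{i\in I}S_n(\phi_i,G_q)^2\le V .$$

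By (6.2), $V/\sigma_n^2\le48Le^{-n\eta}\to0$. Chebyshev's inequality shows that all $m^2$ conditions (3.1) hold with probability tending to one. Lemma 3.2 now gives
$$\gamma(a,b)\le\tfrac12(H+\eta)+bt+\frac{a+b}{D'}(H+2\eta).$$
Let $\eta\to0$ and $D'\to D$. ∎

**Corollary 6.3.** *Suppose that (6.1) remains true for all systems when $\frac12+\frac{a+b}D$ is replaced by $\kappa+\kappa'\frac{a+b}D$, with absolute constants $\kappa,\kappa'$. Then $\kappa\ge\frac12$ and $\kappa'\ge1$.*

**Proof.** For a hyperbolic automorphism of $\mathbf T^2$, (4.1) gives $\gamma(a,a)=a\chi_1$. Taking $t=0$ and $a\to\infty$ shows $\kappa'\ge1$. For the maps of Proposition 5.1, take $a=b=1$ and $t=\log2$. Letting $N\to\infty$ gives $\frac12\le\kappa+2\kappa'/(k+1)$, and $k$ is arbitrary. ∎

The theorem also shows that the maps of Section 4 mix almost as fast as their Liapunov spectrum allows. The error does not depend on the regularity of the observables.

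**Corollary 6.4.** *For every ergodic volume-preserving $C^1$ diffeomorphism, with $\gamma_0$ defined by (4.1),*
$$\gamma(a,b)\le\gamma_0(a,b)+\tfrac12\sum_i(\chi_i)_+ .$$

**Proof.** Here $D=d$. If the minimum in (4.1) is attained at some $t\ge0$, use (6.1) and $H(t)\le H(0)$. If $t<0$, apply (6.1) to $f^{-1}$ at the parameter $-t$, with $a$ and $b$ exchanged. Since $\sum\chi_i=0$, the sum which appears is $\sum(t-\chi_i)_+=H(t)+td\le H(0)$, and the same bound results. ∎

**Remark.** The choice $t=\chi_1$ in (6.1) is optimal for the expanding map of Section 4, but other values can be much better. With exactly one positive exponent, $t=0$ gives $\gamma(1,1)\le(\frac12+\frac2D)\chi_1$. This is strictly stronger than (1.1) as soon as $D>4$.

Our examples test the two constants separately, and they leave the following open.

**Question 6.5.** *Can the sum of $\frac12$ and $(a+b)/D$ in (6.1) be replaced by their maximum?*

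## 7. Fluctuations of the Expansion Rate

The baker maps of [8] show that rare orbits with weak expansion slow down the decay. In this section we prove this in general, describing the rare orbits by a second invariant measure $\nu$. Their cost is measured as in Young's work on large deviations [23]. Let
$$B_n(x,\varepsilon)=\{y:\ \operatorname{dist}(f^jx,f^jy)\le\varepsilon\text{ for }0\le j\le n\}.$$
We use the Brin–Katok theorem [4]: if $\nu$ is ergodic and non-atomic, then for $\nu$-almost every $x$ the upper and lower limits of $-\frac1n\log\nu(B_n(x,\varepsilon))$ increase to the entropy $h_\nu$ as $\varepsilon\downarrow0$.

**Theorem 7.1.** *Let $\nu$ be a non-atomic ergodic measure. Suppose that for every $\varepsilon>0$ and $\nu$-almost every $x$,*
$$\limsup_{n\to\infty}-\frac1n\log\mu(B_n(x,\varepsilon))\le J.\tag{7.1}$$
*Then $\gamma(a,b)\le J-h_\nu+b\,\chi_1(\nu)_+$ for all $a,b>0$.*

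Taking $\nu=\mu$ and $J=h_\mu$, we obtain a bound which needs no assumption on $D$.

**Corollary 7.2.** *If $\mu$ is non-atomic, then $\gamma(a,b)\le b(\chi_1)_+$. In particular, (1.1) holds whenever $\chi_1>0$ and all positive exponents are equal.*

This covers non-atomic measures with positive exponent in dimension one, and all measures of positive entropy for surface diffeomorphisms. Periodic orbits must be excluded, since for them $\varrho_{\rm ess}=0$.

**Proof of Theorem 7.1.** Fix $m$ and $\eta>0$, and write $\chi=\chi_1(\nu)_+$. Choose disjoint closed balls $U_1,\dots,U_m$ with $c=\min\nu(U_p)>0$. Choose smooth functions $F_p$ such that, for small $\varepsilon$, $F_p=\delta_{pq}$ within distance $2\varepsilon$ of $U_q$.

Let $u_N=2\max(1,\|Df^N\|)$. By Oseledec's theorem and bounded convergence, $\frac1N\log u_N\to\chi$ in $L^1(\nu)$. By Markov's inequality and invariance, we can fix $N$ so that for each $n\ge N$,
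$$\prod_{0\le j<\lfloor n/N\rfloor}u_N(f^{jN}x)\le e^{n(\chi+\eta)}\tag{7.2}$$
outside a set of $\nu$-measure $c/4$. Take $\varepsilon$ so small that $f^N$ is $u_N(x)$-Lipschitz on $B(x,2\varepsilon)$ for every $x$. Decreasing $\varepsilon$ if necessary, we also have for large $n$
$$\nu(B_n(x,2\varepsilon))\le e^{-n(h_\nu-\eta)},\qquad\mu(B_n(x,\varepsilon))\ge e^{-n(J+\eta)},\tag{7.3}$$
outside a set of $\nu$-measure $c/4$.

Put $\Lambda=\max(1,\sup\|Df\|)$ and $\delta=\varepsilon\Lambda^{-N}e^{-n(\chi+\eta)}$. Let $x$ satisfy (7.2), let $y\in B_n(x,\varepsilon)$, and let $\operatorname{dist}(y,z)\le\delta$. All factors in (7.2) exceed 1, so induction over blocks of $N$ iterates shows that the orbits of $y$ and $z$ stay within $\varepsilon$ up to time $n$. Thus $z\in B_n(x,2\varepsilon)$.

Let $X_p$ be the set of $x\in f^{-n}U_p$ satisfying (7.2) and (7.3). Then $\nu(X_p)\ge c/2$. Choose a maximal disjoint family of sets $B_n(x,\varepsilon)$ with $x\in X_p$, and call its union $\Omega_p$. The corresponding sets $B_n(x,2\varepsilon)$ cover $X_p$. By (7.3) there are at least $\frac c2e^{n(h_\nu-\eta)}$ of them, and
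$$\mu(\Omega_p)\ge\sigma_n:=\tfrac c2\,e^{n(h_\nu-J-2\eta)}.$$

Take a partition of unity at scale $\delta$, and let $G_p$ be the sum of the members whose supports meet $\Omega_p$. Then $G_p\ge0$, $G_p=1$ on $\Omega_p$, and $\|G_p\|_b\le C\delta^{-b}$. Moreover, $f^n$ maps the support of $G_p$ to within $2\varepsilon$ of $U_p$. So $S_n(F_p,G_q)=0$ for $p\ne q$, and $S_n(F_p,G_p)\ge\sigma_n$. Apply Lemma 3.2 and let $\eta\to0$. ∎

## 8. Maps of the Circle and of Surfaces

In low dimension Theorem 7.1 is exact for uniformly hyperbolic systems. We denote the topological pressure by $P$, and refer to [3] for equilibrium states and SRB measures.

**Theorem 8.1.** *Let $a,b>0$.*

*(i) For a $C^\infty$ expanding map of the circle with its absolutely continuous invariant measure,*
$$\log\varrho_{\rm ess}(C^a,C^b)=P\big(-(1+b)\log|f'|\big).$$

*(ii) Let $\mu$ be the SRB measure of a mixing hyperbolic attractor $\Omega$ of a $C^\infty$ surface diffeomorphism, with one-dimensional bundles $E^u,E^s$. Put $\varphi^{u}=\log\|Df|_{E^{u}}\|$ and $\varphi^{s}=\log\|Df|_{E^{s}}\|$. Then*
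$$\log\varrho_{\rm ess}(C^a,C^b)=Q(a,b):=\max\big\{P(-(1+b)\varphi^u),\ P(-\varphi^u+a\varphi^s)\big\}.$$

**Remark.** The upper bounds follow from known spectral estimates, and the new point is that they are attained. Part (i) extends inequality (8.5) of [8] to circle maps with variable slope and makes it an equality. It bypasses the statement about eigenvalues in Conjecture 8.3 of [8].

**Proof.** We begin with the lower bound in (ii). The Gibbs property
$$\mu(B_n(x,\varepsilon))\ge c_\varepsilon\exp\Big(-\sum_{j<n}\varphi^u(f^jx)\Big),\qquad x\in\Omega,$$
gives (7.1) with $J=\int\varphi^ud\nu$ for every ergodic $\nu$ on $\Omega$. The same $J$ works for $f^{-1}$, whose sets $B_n$ are images under $f^n$ of those of $f$. Apply Theorem 7.1 to $f$ with the equilibrium state of $-(1+b)\varphi^u$, and to $f^{-1}$ with that of $-\varphi^u+a\varphi^s$. Both states are non-atomic, and we get $\log\varrho_{\rm ess}\ge Q(a,b)$. The first application also proves the lower bound in (i).

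For the upper bound in (i), write $S_n(F,G)=\int F\,\mathcal L^n(hG)\,dx$, where $\mathcal L$ is the Perron–Frobenius operator and $h$ is the smooth invariant density. The essential spectral radius of $\mathcal L$ on $C^b$ is $\exp P(-(1+b)\log|f'|)$, by [9, 15]. It suffices to place $hG$ in the kernel of a spectral projection of finite rank.

For (ii), let $\mathcal Lu=\theta\,|\det Df^{-1}|\,u\circ f^{-1}$, where $\theta$ is a smooth cutoff in an isolating neighborhood, equal to 1 near $\Omega$. For $p,q>0$, Baladi and Tsujii [2, Theorem 1.1] construct Banach spaces $\mathcal B^{p,q}$ of distributions on this neighborhood (their $\mathcal C^{p,-q}$ for the map $f^{-1}$). These have the following properties.

- $\mathcal B^{p,q}$ contains $C^s$ for $s>p$, and is contained in the dual of $C^s$ for $s>q$.
- The operator $u\mapsto g\cdot u\circ f^{-1}$ is bounded on $\mathcal B^{p,q}$ if $g$ is supported in the neighborhood and is $C^s$ with $s>p+q$.
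- The essential spectral radius of $\mathcal L$ on $\mathcal B^{p,q}$ is at most $e^{Q(q,p)}<1$.

Their norms weight fixed dyadic frequency blocks by $2^{pk}$ or $2^{-qk}$, so $\mathcal B^{p,q'}\subset\mathcal B^{p,q}$ for $q'<q$.

The measure $\mu$ belongs to each of these spaces. Indeed, if $u$ is a smooth probability density supported close to $\Omega$, the Cesàro means of $\mathcal L^nu$ converge weakly to $\mu$. By the third property they also approach a fixed finite-dimensional subspace of $\mathcal B^{p,q}$, which must then contain $\mu$.

Take $p<b$, $q<a$ and $0<q'<\min(q,b-p)$. By the second property, $G\mapsto\mathcal L(G\mu)$ maps $C^b$ into $\mathcal B^{p,q'}\subset\mathcal B^{p,q}$. It is bounded, by the closed graph theorem. Since
$$S_n(F,G)=\langle\mathcal L^{n-1}\mathcal L(G\mu),\theta F\rangle,$$
removing a spectral projection of finite rank gives $\log\varrho_{\rm ess}\le Q(q,p)$. Let $p\to b$ and $q\to a$. ∎

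Collet and Eckmann also predicted that (1.1) is strict whenever the expansion really fluctuates. On surfaces this holds without uniform hyperbolicity. We use the homoclinic relation between hyperbolic ergodic measures defined in [6], which extends the usual relation between saddles.

**Theorem 8.2.** *Let $f$ be a $C^2$ diffeomorphism of a closed surface. Let $\mu$ be an ergodic hyperbolic SRB measure, that is, $h_\mu=\chi_1>0>\chi_2$. Suppose that some hyperbolic ergodic measure $\nu_0$ homoclinically related to $\mu$, for instance a periodic saddle, has $\chi_1(\nu_0)\ne\chi_1$. Then $\varrho_{\rm ess}(C^a,C^b)>\lambda_1^{-b}$ for all $a,b>0$.*

**Proof.** We use two known results.

First, by [6, Theorem 3.5], there are an irreducible countable Markov shift $\Sigma$ and a Hölder map $\pi:\Sigma\to\mathcal M$ intertwining the shift with $f$, such that $\mu$ and $\nu_0$ have ergodic lifts $\bar\mu$ and $\bar\nu_0$. The map $\pi$ is finite-to-one on a set carrying all invariant probability measures, and it preserves their entropy. The unstable direction is Hölder on $\Sigma$. So there is a bounded Hölder function $\psi$ with $\int\psi\,d\bar\nu=\chi_1(\pi_*\bar\nu)$ for every ergodic $\bar\nu$.

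Second, let $\phi$ be bounded and Hölder on $\Sigma$, and suppose that $\bar\mu$ maximizes $h_{\bar\nu}+\int\phi\,d\bar\nu$, with finite maximum $P$. The description of equilibrium measures by Buzzi and Sarig [7] (see [18] for two-sided shifts) gives, for each symbol $s$, a constant $C_s$ with
$$\Big|\log\bar\mu[x_0\dots x_n]-\sum_{j<n}\phi_j(x)+nP\Big|\le C_s\quad\text{whenever }x_0=x_n=s.\tag{8.1}$$
Here $\phi_j$ is $\phi$ composed with the $j$-th power of the shift. By Ruelle's inequality [17] and $h_\mu=\chi_1$, this applies to $\phi=-\psi$ with $P=0$.

Let $\bar\nu$ be ergodic and non-atomic, so that $\pi_*\bar\nu$ is non-atomic too. Choose $s$ with $\bar\nu[s]>0$. Given $\varepsilon$, choose $k$ so that sequences agreeing on $[-k,k]$ have images within $\varepsilon$. For $\bar\nu$-typical $x$, let $n_-$ be the last visit to $s$ before time $-k$, and $n_+$ the first after time $n+k$. Then $n_+/n\to1$, and
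$$\mu(B_n(\pi x,\varepsilon))\ge\bar\mu[x_{n_-}\dots x_{n_+}]=\exp\Big(-n\int\psi\,d\bar\nu+o(n)\Big).$$
Theorem 7.1 yields
$$h_{\bar\nu}-(1+b)\int\psi\,d\bar\nu\ \le\ -\gamma(a,b).\tag{8.2}$$
Since $\Sigma$ is irreducible and is not a single cycle, each periodic measure is a weak limit of non-atomic ergodic Markov measures on a finite subgraph. So (8.2) holds for all ergodic measures, and hence for all invariant ones.

If the conclusion fails, then $\gamma(a,b)=b\chi_1$ by Corollary 7.2, and $\bar\mu$ gives equality in (8.2). Thus (8.1) also holds for $\phi=-(1+b)\psi$, with $P=-b\chi_1$. Subtracting its two versions, we find that $\sum_{j<n}\psi_j(x)-n\chi_1$ is bounded, for each $s$, whenever $x_0=x_n=s$. For a $\bar\nu_0$-typical $x$ this forces $\chi_1(\nu_0)=\chi_1$, a contradiction. ∎

## 9. Piecewise Smooth Observables

Conjecture 10.3 and Question 10.4 of [8] allow the observables to jump across the boundaries of a Markov partition. Jumps can slow down the decay, so (4.4) does not yet settle these versions of (1.1).

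Let $f$ be the automorphism of (4.4). Its foliations are linear and its expansion rates are constant, so Assumptions 10.1 and 10.2 of [8] hold. Take any Markov partition with small atoms $R=T_R\times I_R$, in local unstable and stable coordinates $(u,s)$. Let $X$ be the Banach space of functions which are Lipschitz on each atom.

**Theorem 9.1.** *One has $\varrho_{\rm ess}(X,X)<1/\lambda_2=1/\lambda_{\min}$.*

**Remark.** The space $X$ contains the classes named in Conjecture 10.3 and Question 10.4, so both statements fail for their natural norms. The sketch of proof in [8] uses a different norm, which controls only the derivative in the slowest unstable direction. Our theorem does not concern that norm.

**Proof.** We call $T_R\times\{s\}$ an unstable slice and $\{u\}\times I_R$ a stable slice. Up to null sets, $f^{-1}$ maps each unstable slice into an unstable slice, and $f$ maps each stable slice into a stable slice.

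The $\delta$-neighborhood of the boundary of the partition has measure at most $C\delta^\kappa$, for some $\kappa\in(0,1]$. Indeed, the boundary is the union of a forward invariant and a backward invariant set [3]. Fix a cylinder at positive distance from it. A point of the neighborhood avoids this cylinder for $c|\log\delta|$ forward or backward iterates. Since $\mu$ is coded by a mixing Markov chain, the probability of this is exponentially small in $|\log\delta|$.

Let $\mathcal F$ be the space of bounded functions which are constant on stable slices. Let $\mathcal P\subset\mathcal F$ be the finite-dimensional space of those which are affine in $u$ on each atom. We call a quantity *negligible* if it is at most $C\varrho^n$ for some $\varrho<1/\lambda_2$, uniformly for observables of norm at most 1. In Steps 1 and 2, $F\in\mathcal F$ is orthogonal to $\mathcal P$ and $|F|\le1$.

*Step 1: $S_n(F,G)$ is negligible for $G$ Lipschitz on the whole torus.* Let $F_\delta$ be a mollification of $F$ at scale $\delta$. By (4.3),
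$$|S_n(F_\delta,G)|\le C\delta^{-1}e^{-n\gamma_0},\qquad\gamma_0=\gamma_0(1,1)>\chi_2 .$$
The difference $F-F_\delta$ is an average of functions $F-F(\cdot+h)$ with $|h|\le\delta$. Split $h=h_u+h_s$. The unstable translation can be transferred to $G$, and contributes at most $C\delta\lambda_2^{-n}$. The stable translation produces
$$\sum_RF_R(u)\big(1_{I_R}(s)-1_{I_R}(s+h_s)\big),$$
where $F_R$, the restriction of $F$ to $R$, has zero integral over $T_R$. The bracket has $L^1$ norm at most $C\delta^\kappa$, and $G\circ f^{-n}$ oscillates by at most $C\lambda_2^{-n}$ in the variable $u$. So this term contributes at most $C\delta^\kappa\lambda_2^{-n}$. Choose $\delta=e^{-n(\gamma_0-\chi_2)/2}$.

*Step 2: $S_n(F,G)$ is negligible for $G\in X$.* It suffices to treat $G=1_Rg$ with $g$ Lipschitz on the torus. Put $\delta=\lambda_2^{-n/2}$ and $\theta=\min(1,\operatorname{dist}(\cdot,R^c)/\delta)$, and write
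$$G=1_R\,g_\delta+\theta\,(g-g_\delta)+1_R\,(1-\theta)(g-g_\delta).$$
Since $|g-g_\delta|\le C\delta$, the functions $\theta(g-g_\delta)$ and $(1-\theta)(g-g_\delta)$ are Lipschitz uniformly in $\delta$. Step 1 handles the middle term.

For the other two terms, note that $1_R\circ f^{-n}$ is constant on unstable slices. On each slice, $g_\delta\circ f^{-n}$ is affine up to an error $C\delta^{-1}\lambda_2^{-2n}$, and $F$ is orthogonal to affine functions. So the first term is negligible. The last term, composed with $f^{-n}$, oscillates by at most $C\lambda_2^{-n}$ on each slice. It vanishes unless the preimage of the slice lies within $C\delta$ of $\partial R$. Its contribution is therefore at most $C\delta^\kappa\lambda_2^{-n}$.

*Step 3: removing the resonances.* Let $E$ denote averaging over stable slices, and let $\Pi$ be the orthogonal projection onto $\mathcal P$. Put $\mathcal Lg=E(g\circ f^{-1})$ and $g_n=E(G\circ f^{-n})$. By the Markov property, $g_{n+1}=\mathcal Lg_n$ and $\mathcal L\mathcal P\subset\mathcal P$. Also, $\mathcal L$ does not increase the $L^1$ norm. By duality, Step 2 says that
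$$\|(1-\Pi)g_n\|_{L^1}\le C\varrho^n\|G\|$$
for some $\varrho<1/\lambda_2$. Increasing $\varrho$, we may assume that $\varrho>\lambda_3$ and that $\mathcal L|_{\mathcal P}$ has no eigenvalue of modulus $\varrho$.

The vectors $p_n=\Pi g_n$ satisfy $p_{n+1}=\mathcal Lp_n+e_n$, with $\|e_n\|\le C\varrho^n\|G\|$. Let $\Pi_+$ be the spectral projection of $\mathcal L|_{\mathcal P}$ for the eigenvalues of modulus above $\varrho$, and define
$$\ell(G)=\Pi_+p_0+\sum_{j\ge0}\mathcal L^{-j-1}\Pi_+e_j .$$
This is a linear map of finite rank. On its kernel, $\Pi_+p_n=-\sum_{j\ge n}\mathcal L^{n-j-1}\Pi_+e_j$, which is $O(\varrho^n\|G\|)$. The component $(1-\Pi_+)p_n$ obeys the same bound, by the recursion. Hence $\|g_n\|_{L^1}\le C\varrho^n\|G\|$ for $G\in\ker\ell$.

*Step 4: arbitrary $F\in X$.* Let $F_j=E(F\circ f^j)$, so that $|F\circ f^j-F_j|\le C\lambda_3^j\|F\|$. The functions $\Delta_0=F_0$ and $\Delta_j=F_j-F_{j-1}\circ f$ belong to $\mathcal F$ and are bounded by $C\lambda_3^j\|F\|$. Since $F_n=\sum_{j\le n}\Delta_j\circ f^{n-j}$, we get for $G\in\ker\ell$
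$$|S_n(F,G)|\le C\lambda_3^n\|F\|\|G\|+\sum_{j=0}^n\Big|\int\Delta_j\,g_{n-j}\,d\mu\Big|\le C\varrho^n\|F\|\|G\|.$$
As $\ker\ell$ has finite codimension, the theorem follows. ∎

## Appendix

This appendix proves Lemma 6.2. Let $s_1,\dots,s_d$ be the singular values of $Df^N(x)$, and put
$$w_N(x)=(8\sqrt d+1)^d\prod_i\max(1,e^{-Nt}s_i).$$
By Oseledec's theorem and bounded convergence, $\frac1N\log w_N\to H(t)$ in $L^1(\mu)$. Fix $N$ so that the $L^1$ distance is at most $\eta/8$. For $n\ge N$ let $k=\lfloor n/N\rfloor$ and
$$\Phi(x)=\prod_{j<k}w_N(f^{jN}x),\qquad Z_n=\{\Phi\le e^{n(H(t)+\eta/2)}\}.$$
Markov's inequality and invariance give $\mu(Z_n)\ge\frac34$.

Since $f^N$ is $C^1$, there is $r_0>0$ with the following property. If $x\in E$ and $\operatorname{diam}E\le\delta\le r_0$, then in the exponential chart at $f^Nx$ the set $f^NE$ lies within distance $\delta$ of an ellipsoid with semi-axes $s_i\delta$. It is therefore contained in a box with sides $2(s_i+1)\delta$. Cover the box by cubes of side $\delta e^{Nt}/(2\sqrt d)$. This partitions $f^NE$ into at most $w_N(x)$ sets of diameter at most $\delta e^{Nt}$. As $x\in E$ was arbitrary, at most $\inf_Ew_N$ sets are needed.

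Now let $\operatorname{diam}E\le re^{-nt}$ with $r\le r_0$, and apply this construction $k$ times. We obtain a tree of successively finer partitions of $E$. A piece $E'$ of generation $j$ satisfies $\operatorname{diam}f^{jN}E'\le re^{-(n-jN)t}\le r$, and has at most $\inf_{E'}w_N\circ f^{jN}$ children.

Give $E$ weight 1, and divide the weight of each piece equally among its children. A piece of generation $k$ containing $x$ has weight at least $1/\Phi(x)$. The weights of this generation sum to 1, so at most $e^{n(H(t)+\eta/2)}$ of its pieces meet $Z_n$.

Fewer than $N$ iterates remain. The image of each of these pieces under $f^n$ is thus covered by a bounded number of sets of diameter at most $r$, the bound depending only on $f$ and $N$. For large $n$ this number is less than $e^{n\eta/2}$. ∎
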